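\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\newcommand{\mT}{\mathbb{T}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wh}{\widehat}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\intr}{\operatorname{int}}

\begin{document}

\title{Seifert tori for hyperbolic knots in non-Haken and nonhyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 57K30, 57K32}
\keywords{Hyperbolic knot, Seifert torus, non-Haken manifold, lens space, Dehn filling.}

\begin{abstract}
Tsutsumi proved in 2003 that a hyperbolic knot in a non-Haken 3-manifold bounds at most seven disjoint, nonparallel Seifert surfaces of genus one. In the 3-sphere the optimal number is known to be five. We show that seven is optimal for non-Haken manifolds and that six is optimal for lens spaces. We also show that the bound six holds in every closed orientable 3-manifold that is not hyperbolic, Haken or otherwise, with the exception of a single knot in a single toroidal manifold.
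\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a hyperbolic knot in a closed, connected, orientable 3-manifold $M$, and let $X_K=M\setminus\intr N(K)$. A \emph{Seifert torus} for $K$ is a once-punctured torus, properly embedded in $X_K$, whose boundary is a longitude of $K$. We write $n(K)$ for the largest number of Seifert tori that are pairwise disjoint and nonparallel in $X_K$. If $K$ has genus one then $n(K)-1$ is the dimension of its Kakimizu complex \cite{kakimizu}.

Seifert tori cap off to closed tori under longitudinal surgery. For this reason $n(K)$ has been studied in connection with a question of K.~Motegi, who asked whether surgeries on hyperbolic knots in $\mS^3$ have a universally bounded number of JSJ pieces. Y.~Tsutsumi \cite{tsutsumi} proved that $n(K)\leq 7$ whenever $M$ is non-Haken. For $M=\mS^3$, L.~G.~Valdez-S\'anchez \cite{valdez19} lowered the bound to $5$ and showed that $5$ occurs. Also in $\mS^3$, nested twice-punctured tori are bounded in number in \cite{aranda}, and \cite{eudave} gives hyperbolic knots with surgeries containing five disjoint nonparallel incompressible tori, as well as a satellite knot with six Seifert tori.

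These results leave open whether Tsutsumi's bound is optimal in the class for which it was proved. To our knowledge, no hyperbolic knot with $n(K)>5$ was known in any non-Haken manifold. Here we settle this problem, and we also find the optimal bound for nonhyperbolic manifolds.

One pair plays a special role. Let $\Wh$ be the exterior of the left-handed Whitehead link, with slopes in the standard coordinates as in \cite{bgz}. The manifold $\Wh(-5/2)$ contains a once-punctured torus of slope $0$. The $7$-fold cyclic cover dual to this torus extends to a cover $M_7$ of the closed manifold $\Wh(-5/2)(-7/2)$. Let $K_7\subset M_7$ be the preimage of the core of the second filling.

\begin{thm}\label{main}
\begin{enumerate}
\item If $K$ is a hyperbolic knot in a closed orientable 3-manifold $M$ that is not hyperbolic, then $n(K)\leq 6$, unless $(M,K)$ is homeomorphic to $(M_7,K_7)$. The manifold $M_7$ is toroidal and $n(K_7)=7$.
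\item There is a lens space with fundamental group $\mZ/9$ that contains infinitely many hyperbolic knots $K$ with $n(K)=6$.
\item There are infinitely many closed non-Haken hyperbolic 3-manifolds that contain a hyperbolic knot $K$ with $n(K)=7$.
\end{enumerate}
\end{thm}

Together with \cite{tsutsumi,valdez19}, this determines the largest value of $n(K)$ in each of the following classes.
\begin{center}
\begin{tabular}{l|c}
ambient manifolds & maximum of $n(K)$\\ \hline
the 3-sphere & 5\\
lens spaces & 6\\
non-Haken manifolds that are not hyperbolic & 6\\
all non-Haken manifolds & 7\\
all nonhyperbolic manifolds & 7
\end{tabular}
\end{center}
Some restriction on $M$ is needed, since the construction in \S\ref{cycles} gives knots with $n(K)$ arbitrarily large. Longitudinal surgery on the knots in parts (2) and (3) produces graph manifolds with six and seven JSJ pieces, respectively.

Section~\ref{prelim} fixes notation and recalls the simple pairs of \cite{valdez19}. Section~\ref{polygons} describes the singular bigons and squares that can lie between two consecutive Seifert tori.

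In Section~\ref{seven} we assume that $M$ is not hyperbolic and that $n(K)\geq 7$. We cut a singular punctured surface along the Seifert tori and compute its Euler characteristic. The computation forces $X_K$ to have a free symmetry of order $7$, and a theorem of S.~Boyer, C.~Gordon and X.~Zhang \cite{bgz} identifies the quotient. Singular surfaces are used here as in \cite{agol00,lackenby}, and the first step of the count is similar to the one made for a single once-punctured torus in \cite{bgzchar}.

Section~\ref{examples} contains the examples. They are obtained by surgery on curves lying in fibers of a once-punctured torus bundle. To exclude closed incompressible surfaces we use the method of I.~Agol \cite{agol03}.

We do not determine which lens spaces contain a knot with $n(K)=6$, and Motegi's question itself is not resolved here.

\section{Preliminaries}\label{prelim}

All manifolds are compact and orientable. We write $\alpha\cdot\beta$ for algebraic intersection numbers and $\Delta(\alpha,\beta)$ for the distance between slopes. An arc with endpoints in the boundary of a surface, embedded or not, is \emph{essential} if it cannot be homotoped into the boundary with its endpoints fixed. In a once-punctured torus $T$, an oriented arc with endpoints in $\partial T$ has a well defined class in $H_1(T)$. Standard facts about incompressible surfaces, in particular in products, can be found in \cite{hempel,waldhausen}.

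\subsection{Regions}

Let $X=X_K$, and let $\mT=T_1\sqcup\dots\sqcup T_N$, $N\geq2$, be disjoint nonparallel Seifert tori. We orient them coherently and index them modulo $N$ in their cyclic order along $\partial X$. Their boundary slope is denoted by $J$ and the meridian of $K$ by $\mu$. Each $T_i$ is incompressible, since a compression would give a compressing disk for $\partial X$.

Let $R_i$ be the region between $T_i$ and $T_{i+1}$. We also write $J$ for the core of the annulus $R_i\cap\partial X$. The region $R_i$ is irreducible and contains no incompressible torus. So if its genus two boundary is compressible, then $R_i$ is a handlebody.

If $N=n(K)$, each $R_i$ is \emph{minimal}: it is not a product, and every Seifert torus in it is parallel to $T_i$ or $T_{i+1}$.

\subsection{Simple pairs}\label{simple}

Let $T$ be a once-punctured torus and $\omega\subset T$ a nonseparating circle. Let $R$ be obtained from $T\times I$ by surgery on $\omega\times\{1/2\}$, along a slope at distance $p\geq2$ from the slope of the level surface. Following \cite{valdez19}, we call $(R,J)$ a \emph{simple pair of index $p$}, where $J=\partial T\times\{1/2\}$. We also say that $R$ is simple. Set $T^-=T\times\{0\}$ and $T^+=T\times\{1\}$. The following facts are immediate from the definition.
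\begin{enumerate}
\item[(S1)] $R=(P\times I)\cup V$, where $P=T\setminus\intr N(\omega)$ and $V$ is a solid torus around which $\omega$ runs $p$ times. The two pieces meet in two vertical annuli, whose union we call $\cA$.
\item[(S2)] $R$ is a genus two handlebody. Each map $\pi_1(T^\pm)\to\pi_1(R)$ is injective, and each map $H_1(T^\pm)\to H_1(R)$ is injective with cokernel $\mZ/p$.
\item[(S3)] Let $c\in H_1(R)$ be the core of $V$, oriented so that $\omega=pc$. If $\eta^\pm\in H_1(T^\pm)$ satisfy $\eta^\pm\cdot\omega=1$, then $\eta^--\eta^+=qc$ with $\gcd(p,q)=1$.
\end{enumerate}

We need one result on the recognition of simple pairs. It is contained in \cite[Lemmas 3.11 and 6.1]{valdez19}; see also \cite[\S2.3 and \S6.1]{valdez25}.

\begin{lem}[\cite{valdez19}]\label{recognize}
If a minimal region $R_i$ is a handlebody and contains an essential disk that meets $J$ in at most four points, then $R_i$ is simple.\qed
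\end{lem}

When $R_i$ is simple, we write $\omega_i$ for its circle $\omega$, regarded as lying in either $T_i$ or $T_{i+1}$. An arc \emph{avoids} $\omega_i$ if it is properly homotopic to an arc disjoint from $\omega_i$.

\begin{lem}\label{fill}
If $R_{i-1}$ and $R_i$ are simple, then $\omega_{i-1}$ and $\omega_i$ are not isotopic in $T_i$. Consequently no essential arc in $T_i$ avoids both.
\end{lem}

\begin{proof}
Suppose the circles are isotopic. Then they represent an element with a root in $\pi_1(R_{i-1})$ and a root in $\pi_1(R_i)$, neither of which lies in $\pi_1(T_i)$. These roots do not commute, by the normal form theorem for amalgams. This is impossible, since centralizers of nontrivial elements of $\pi_1(X)$ are abelian.

Two nonisotopic nonseparating circles fill $T_i$. The last claim follows by taking geodesic representatives.
\end{proof}

\subsection{Dehn filling}

Besides Thurston's hyperbolization and Dehn surgery theorems \cite{thurston}, we use the following results.
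\begin{enumerate}
\item[(D1)] By geometrization (see \cite{afw}), a closed 3-manifold $M$ is hyperbolic if $\pi_2(M)=0$ and $\pi_1(M)$ is infinite and contains no $\mZ^2$. It is a lens space if $\pi_1(M)$ is finite cyclic and nontrivial.
\item[(D2)] If a slope has length greater than $6$ on the boundary of an embedded horocusp in a one-cusped hyperbolic manifold, then the filling along it is hyperbolic (\cite{agol00,lackenby} and (D1)).
\item[(D3)] Let $Y$ be a one-cusped hyperbolic manifold containing an essential once-punctured torus of slope $\beta$. If $Y(\gamma)$ is not hyperbolic and $\Delta(\gamma,\beta)=7$, then $Y(\gamma)$ is toroidal and $(Y;\gamma,\beta)\cong(\Wh(-5/2);-7/2,0)$. This triple does occur \cite[Theorem 1.4]{bgz}.
\item[(D4)] If the boundary of an irreducible 3-manifold is a single torus, then only finitely many slopes bound incompressible, boundary incompressible surfaces \cite{hatcher}.
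\end{enumerate}

\section{Polygons in the regions $R_i$}\label{polygons}

Let $R$ be a region, or an abstract simple pair, lying between $T^-$ and $T^+$. A \emph{$2k$-gon} in $R$ is a map of a disk into $R$ whose boundary consists of $2k$ \emph{edges} separated by $2k$ \emph{corners}. The edges are essential arcs lying alternately in $T^-$ and $T^+$. The corners are spanning arcs of the annulus in $\partial R$ between $T^-$ and $T^+$. Neither the disk nor its edges need be embedded. For $k=1,2$ we speak of \emph{bigons} and \emph{squares}.

\subsection{Polygons and annuli in a simple pair}

\begin{lem}\label{normal}
Let $R$ be simple of index $p$.
\begin{enumerate}
\item Both edges of a bigon in $R$ avoid $\omega$.
\item Suppose that no edge of a square in $R$ avoids $\omega$. Then $p=2$, and the boundary of the square can be oriented so that $e\cdot\omega=1$ for both edges $e\subset T^-$ and $e\cdot\omega=-1$ for both edges $e\subset T^+$.
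\item Let $F\subset R$ be an incompressible annulus with boundary in $T^-\sqcup T^+$ that is not parallel into $T^-$ or $T^+$. Then $\partial F$ can be isotoped off $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be the polygon or annulus in question. In the second case, call its boundary circles edges. Arrange that the edges meet $\partial\cA$ minimally, that $F$ is transverse to $\cA$, and that no circle in the preimage of $\cA$ bounds a disk in $F$.

No arc in the preimage of $\cA$ has both ends on one edge. Otherwise a subarc of that edge would be homotopic into $\partial\cA$ in $R$, and hence in $T^\pm$ by (S2), contrary to minimality.

Suppose that the preimage contains arcs, and that each of them runs from $T^-$ to $T^+$. Then each component $D$ of the preimage of $V$ is a disk. The torus $\partial V$ consists of four annuli: one in $T^-$, one in $T^+$, and the two in $\cA$. The loop $\partial D$ crosses them in cyclic order, always in the same direction, making $m\geq1$ full turns. Since $\partial D$ is null-homotopic in $V$, the index $p$ divides $m$. If $F$ is a $2k$-gon, the $2m$ arcs of $D\cap\partial F$ alternate between $T^-$ and $T^+$ and so lie in distinct edges. Thus
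\begin{equation}\label{pmk}
2\leq p\leq m\leq k.
\end{equation}

In a bigon every arc runs from $T^-$ to $T^+$. By \eqref{pmk} there are no arcs, which proves (1).

Suppose that an arc joins two opposite edges of a square, say those in $T^-$. It lies in $\cA$, so it can be homotoped into $T^-$. Cutting along it produces two bigons, and by (1) the two edges in $T^+$ avoid $\omega$. Hence, under the hypothesis of (2), there are arcs and all of them run from $T^-$ to $T^+$. By \eqref{pmk} we have $p=m=2$, so each component $D$ meets all four edges. There is room for only one such component, and (2) follows.

In (3), any arc is a spanning arc of $F$. If both its ends lie in $T^-$, or both in $T^+$, then the arc is homotopic into that surface. So $F$ is homotopic rel boundary into that surface and hence parallel into it \cite{waldhausen}. Otherwise each component $D$ is a rectangle and has $m=1$, which is impossible. So there are no arcs.
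\end{proof}

\subsection{Extendable edges}\label{extend}

In this subsection $N=n(K)\geq 2$.

\begin{lem}\label{issimple}
If $R_i$ contains a bigon or a square, then $R_i$ is simple.
\end{lem}

\begin{proof}
The boundary of the polygon is nontrivial in $\pi_1(\partial R_i)=\pi_1(T_i)*_{\langle J\rangle}\pi_1(T_{i+1})$, because its edges are essential. We apply the loop theorem in its cut-and-paste form \cite[Chapter 4]{hempel}. It gives an essential embedded disk whose boundary is made of subarcs of the given loop, each used at most once. This disk meets $J$ in at most four points. So $R_i$ is a handlebody and Lemma~\ref{recognize} applies.
\end{proof}

An edge of a polygon in $R_i$ is \emph{extendable} if it is also an edge of a bigon in the region on its other side.

Suppose that $R_{i-1},R_i,R_{i+1}$ are simple, that $R_i$ has index $2$, and that $\omega_{i-1}$ and $\omega_{i+1}$ each meet $\omega_i$ once. Orient the circles so that $\omega_{i-1}\cdot\omega_i=\omega_i\cdot\omega_{i+1}=1$. By (S3) there is an odd integer $q_i$ such that
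\begin{equation}\label{qi}
2(\omega_{i-1}+\omega_{i+1})=q_i\,\omega_i\quad\text{in }H_1(R_i).
\end{equation}
Reversing all three orientations does not change $q_i$.

\begin{lem}\label{three}
\begin{enumerate}
\item No edge of a bigon is extendable.
\item A square in $R_i$ has at most three extendable edges.
\item If it has three, then the hypotheses for \eqref{qi} hold. The class of the remaining edge is $\pm(\omega_{i-1}-q_i\omega_i)$ if it lies in $T_i$, and $\pm(\omega_{i+1}-q_i\omega_i)$ if it lies in $T_{i+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be an extendable edge of a bigon or square in $R_i$. By Lemma~\ref{issimple}, both regions adjacent to $e$ are simple. By Lemma~\ref{normal}(1), $e$ avoids $\omega_{i-1}$ or $\omega_{i+1}$, according as it lies in $T_i$ or $T_{i+1}$. So $e$ does not avoid $\omega_i$, by Lemma~\ref{fill}. This gives (1).

Now consider a square with at least three extendable edges. It has one in each of $T_i$ and $T_{i+1}$. The proof of Lemma~\ref{normal}(2) uses only that each of $T^\pm$ contains an edge that does not avoid $\omega$, so its conclusion holds. Thus $R_i$ has index $2$, and we may orient the square as in that lemma.

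The class of an extendable edge in $T_i$ is a multiple of $\omega_{i-1}$ and has intersection number $1$ with $\omega_i$. So $\omega_{i-1}$ meets $\omega_i$ once, and with the orientations above this class is $\omega_{i-1}$. In the same way, $\omega_{i+1}$ meets $\omega_i$ once and an extendable edge in $T_{i+1}$ has class $\omega_{i+1}$.

The classes of the four edges add up to zero in $H_1(R_i)$. If all four edges were extendable then \eqref{qi} would give $q_i=0$, whereas $q_i$ is odd. This proves (2). Solving for the class of the fourth edge, using \eqref{qi} and (S2), gives (3).
\end{proof}

\section{The case $|\mT|\geq7$}\label{seven}

Throughout this section $M$ is not hyperbolic.

\subsection{A singular surface in $X$}

\begin{lem}\label{surface}
There are a connected surface $Q$, an integer $h\geq1$ and a map $f\colon(Q,\partial Q)\to(X,\partial X)$ such that
\begin{enumerate}
\item $-\chi(Q)\leq h$,
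\item $h$ of the circles of $\partial Q$ are mapped to nonzero multiples of $\mu$,
\item no essential embedded arc of $Q$ is mapped to an arc homotopic rel endpoints into $\partial X$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $U=N(K)$. We consider maps $g\colon\wh Q\to M$ with $g(\partial\wh Q)\subset\partial X$, of the following four types.
\begin{enumerate}
\item[(a)] $\wh Q$ is a disk and its boundary is nontrivial in $\pi_1(U)$.
\item[(b)] $\wh Q$ is a sphere and $g$ is not null-homotopic.
\item[(c)] $\wh Q$ is an annulus, both boundary circles are nontrivial in $\pi_1(U)$, and a spanning arc is not homotopic rel endpoints into $U$.
\item[(d)] $\wh Q$ is a torus and $g$ is $\pi_1$-injective.
\end{enumerate}
Such a map exists by (D1). By transversality we may assume that $g$ sends finitely many disjoint interior disks, called \emph{holes}, into $U$, and sends the complementary surface $Q$ into $X$.

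Choose $g$ of the earliest type that occurs and, within that type, with the least number $h$ of holes. Put $f=g|_Q$. Then (1) holds. Since $X$ is hyperbolic, $h\geq1$; for type (d), note that every $\mZ^2$ in $\pi_1(X)$ is peripheral and so has cyclic image in $\pi_1(M)$. A hole whose boundary is trivial in $\partial X$ could be eliminated, so (2) holds.

Suppose that an arc $\delta$ violates (3). Homotope $f$ so that a neighborhood of $\delta$ maps into $\partial X$. Let $Z\subset\wh Q$ be the union of this neighborhood with the holes and boundary collars that it meets. We may assume that $g(Z)\subset U$.

\smallskip
\textbf{Case 1:} \emph{$\delta$ joins distinct circles of $\partial Q$.}
By the condition in (c), at least one of these circles bounds a hole. We either regard $Z$ as a single hole or delete it along with the boundary collar. This lowers $h$, a contradiction.

\smallskip
\textbf{Case 2:} \emph{$\delta$ has both ends on one circle, and $Z$ cuts off a disk $D$ from $\wh Q$.}
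The disk $D$ contains a hole, since $\delta$ is essential. If $\partial D$ is nontrivial in $\pi_1(U)$ then $g|_D$ has type (a), and hence so does $g$. But then $D$ has fewer than $h$ holes, again because $\delta$ is essential. So $\partial D$ is trivial in $\pi_1(U)$.

Redefine $g$ on $D$ as a map into $U$, and absorb $Z\cup D$ into the hole or collar. This lowers $h$ and preserves each of the conditions (a), (c) and (d). For type (b), the operation can be performed on either of the two disks cut off by $Z$. Since $\pi_2(U)=0$, the class of $g$ is the sum of the classes of the two resulting spheres, so one of them has type (b). In each case we contradict the choice of $h$.

\smallskip
\textbf{Case 3:} \emph{$\delta$ has both ends on one circle, and $Z$ cuts off no disk.}
Then $g$ has type (c) or (d), and $Z$ is an essential annulus in $\wh Q$ containing a hole. Its core is nontrivial in $\pi_1(M)$; for type (c) this holds because type (a) does not occur.

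If $\wh Q$ is an annulus, removing $Z$ leaves two annuli with fewer holes, one of which has type (c). If $\wh Q$ is a torus, removing $Z$ leaves an annulus. This annulus has type (c), for otherwise $g_*\pi_1(\wh Q)$ would be cyclic. Both conclusions contradict the choice of $g$.
\end{proof}

\subsection{Counting corners}

\begin{prop}\label{count}
Suppose that $N=n(K)\geq7$. Then $N=7$, every $R_i$ is simple of index $2$, consecutive circles $\omega_i$ meet once, and $q_1=\dots=q_7=\pm1$.
\end{prop}

\begin{proof}
Take $f\colon Q\to X$ as in Lemma~\ref{surface}. Homotope $f$ so that each circle of $\partial Q$ either misses $\partial\mT$ or crosses it always in the same direction. Arrange also that $f$ is transverse to $\mT$ and that no circle of $f^{-1}(\mT)$ bounds a disk in $Q$.

Call the arcs of $f^{-1}(\mT)$ edges, and the pieces into which $f^{-1}(\mT)$ cuts $Q$ faces. Consecutive endpoints of edges on $\partial Q$ belong to different tori, so no edge is parallel into $\partial Q$. By Lemma~\ref{surface}(3), each edge maps to an essential arc in $\mT$. Thus the disk faces are polygons in the sense of Section~\ref{polygons}.

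Let $c(F)$ be the number of corners of a face $F$, an even number. Then
\[
-\chi(Q)=\sum_F\Big(\frac{c(F)}2-\chi(F)\Big).
\]
The term of a bigon is zero. The term of any other face is at least $c(F)/4$, with equality only for squares and for annuli without corners.

Each of the $h$ circles in Lemma~\ref{surface}(2) carries a positive multiple of $N$ corners. By Lemma~\ref{three}(1), no two consecutive corners both belong to bigons. So at least $\lceil N/2\rceil\geq4$ corners on each of these circles lie outside the bigons, and
\[
h\geq-\chi(Q)\geq\tfrac14\,\#\{\text{corners not in bigons}\}\geq h .
\]
Therefore equality holds throughout. Every face with corners is a bigon or a square, and all corners lie on the $h$ circles. Each of these circles has exactly four corners in squares, so it has at most eight corners in all. It follows that each has exactly $N$ corners, that $N\in\{7,8\}$, and that there are $h$ squares.

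Call an edge a \emph{diagonal} if it has squares on both sides. By Lemma~\ref{three}(2), every square has a diagonal edge. If $N=8$, then bigons and squares alternate around each of the $h$ circles and there are no diagonals. Hence $N=7$.

Now each of the $h$ circles contains exactly one endpoint of a diagonal, so there are $h/2$ diagonals. Each diagonal lies in two squares. Thus every square has exactly one diagonal edge, and its other three edges are extendable.

Let $d_i$ be the number of diagonals mapped into $T_i$. Then $R_i$ contains $d_i+d_{i+1}$ squares. There are $h/2$ edges mapped into $T_i$, each of which lies in at least one square. Counting these edges gives
\[
\frac h2=2(d_{i-1}+d_i)+2(d_i+d_{i+1})-d_i=2d_{i-1}+3d_i+2d_{i+1}\qquad(i\in\mZ/7).
\]
No seventh root of unity is a zero of $2+3z+2z^2$, so this circulant system has a unique solution. That solution is $d_i=h/14>0$.

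Thus Lemma~\ref{three}(3) applies in every $R_i$. Computing the class of a diagonal in $T_{i+1}$ from its two sides gives
\[
\omega_{i+1}-q_i\omega_i=\pm(\omega_i-q_{i+1}\omega_{i+1}).
\]
As $\omega_i,\omega_{i+1}$ is a basis of $H_1(T_{i+1})$, we conclude that $q_i=q_{i+1}=\pm1$.
\end{proof}

\subsection{The pair $(M_7,K_7)$}\label{exception}

Fix circles $a,b\subset T$ that meet once. Let $\rho\colon T\to T$ be the orientation preserving rotation of order $4$ that interchanges them as unoriented circles.

\begin{lem}\label{symmetry}
Under the hypothesis of Proposition~\ref{count}, $X$ has a free action of $\mZ/7$ that permutes the tori $T_i$ cyclically.
\end{lem}

\begin{proof}
Let $E$ be the exterior in $X$ of the cores of the seven solid tori in (S1). In the homology of $E\cap R_i$, the class $m_i=\omega_{i-1}+\omega_{i+1}$ is carried by the new boundary torus, where it forms a basis with $\omega_i$. By \eqref{qi}, $X$ is recovered from $E$ by filling along the slopes $2m_i-q_i\omega_i$.

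Filling along $m_i$ instead turns $E\cap R_i$ into a product in which $\omega_{i-1}$ is isotopic to $\omega_{i+1}$. Hence $E$ is the exterior of seven level curves $a,b,a,b,a,b,a$ in a bundle with fiber $T$, whose monodromy interchanges $a$ and $b$ up to isotopy.

This monodromy is isotopic to $\rho$ or $\rho^{-1}$, and so to $\sigma^7$ for some $\sigma\in\{\rho,\rho^{-1}\}$. Therefore $E$ is the $7$-fold cyclic cover of the exterior of a single level curve in the mapping torus of $\sigma$. A generating deck transformation takes $T_i$ to $T_{i+1}$ preserving orientation, and so takes $(m_i,\omega_i)$ to $\pm(m_{i+1},\omega_{i+1})$. Since the $q_i$ are equal, it permutes the filling slopes, and the action extends freely over $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} part (1)]
Suppose that $n(K)\geq7$. Then $n(K)=7$ by Proposition~\ref{count}. Let $Y$ be the quotient of $X$ by the action in Lemma~\ref{symmetry}. It is a one-cusped hyperbolic manifold containing an essential once-punctured torus, of slope $\beta$ say, and $X$ is the $7$-fold cyclic cover dual to this torus. The image $\gamma\in H_1(\partial Y)$ of $\mu$ satisfies $\gamma\cdot\beta=\pm7$. So $\gamma$ is either primitive or seven times a primitive class.

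Every nontrivial loop on the boundary of the maximal horocusp of $Y$ has length at least $1$. If $\gamma$ were not primitive, then $\mu$ would have length at least $7$ on the lift of this horocusp to $X$, and $M$ would be hyperbolic by (D2).

So $\gamma$ is a slope and $M$ is an unbranched cover of $Y(\gamma)$. In particular $Y(\gamma)$ is not hyperbolic. By (D3), $(M,K)\cong(M_7,K_7)$.

It remains to examine this pair. By (D3), $K_7$ is hyperbolic and $M_7$ is toroidal. One component of the Whitehead link bounds a disk punctured twice by the other. Tubing this disk gives a once-punctured torus $F\subset\Wh(-5/2)$. The core of the tube is a meridian of the filled component. It is nonseparating in $F$, and it is a square in the fundamental group of $\Wh(-5/2)$ cut along $F$. So $F$ is not a fiber, and its seven lifts are pairwise nonparallel Seifert tori for $K_7$. Hence $n(K_7)=7$.
\end{proof}

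\section{Examples of hyperbolic knots}\label{examples}

\subsection{Cycles of simple pairs}\label{cycles}

Fix $N\geq2$, and let $a,b,\rho$ be as in \S\ref{exception}. Form a bundle from $T\times[\frac12,N+\frac12]$ by identifying its two ends, using the identity if $N$ is even and $\rho$ if $N$ is odd. For $1\leq i\leq N$, let $C_i=a\times\{i\}$ if $i$ is odd and $C_i=b\times\{i\}$ if $i$ is even. Let $E_N$ be the exterior of $C_1\sqcup\dots\sqcup C_N$ in the bundle, and put $T_i=T\times\{i-\frac12\}$.

Choose a base point $*\in T\setminus(a\cup b)$ close to $a\cap b$. Let $\alpha$ be a loop at $*$ parallel to $a$ that crosses $b$ just before its end. Define $\beta$ in the same way, with $a$ and $b$ interchanged. We compare loops at different levels by means of the vertical line through $*$.

For a suitably oriented meridian $c_i$ of $C_i$, passing from below level $i$ to above it has the following effect:
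\begin{equation}\label{pass}
(\alpha,\beta)\longmapsto(\alpha,\beta c_i)\quad(i\text{ odd}),\qquad
(\alpha,\beta)\longmapsto(\alpha c_i^{-1},\beta)\quad(i\text{ even}).
\end{equation}
The loop that does not change is a longitude $\ell_i$ of $C_i$, and it commutes with $c_i$.

Given integers $p_i$ with $|p_i|\geq2$, let $X(p_1,\dots,p_N)$ be the result of filling $E_N$ so as to impose the relations $\ell_i=c_i^{p_i}$. Each region $R_i$ is then simple of index $|p_i|$, and $\omega_{i-1}$ meets $\omega_i$ once.

\begin{lem}\label{hyp}
Let $X=X(p_1,\dots,p_N)$.
\begin{enumerate}
\item $X$ is hyperbolic and the tori $T_i$ are pairwise nonparallel.
\item The filling $X(J)$ has $N$ JSJ pieces. The $i$th is Seifert fibered over the annulus with one singular fiber, of index $|p_i|$.
\item If $N\geq4$, the union of at most three consecutive regions is a handlebody.
\end{enumerate}
\end{lem}

\begin{proof}
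By (S2), $X$ is irreducible, the $T_i$ are incompressible, and no region is a product. It follows that no two of the $T_i$ are parallel. It also follows that $X$ is not Seifert fibered, since otherwise the $T_i$ would be horizontal and the regions would be products.

Let $S\subset X$ be an incompressible torus meeting $\mT$ minimally. The regions are handlebodies, so $\mT$ cuts $S$ into annuli to which Lemma~\ref{normal}(3) applies. A circle of $S\cap T_i$ can therefore be isotoped off $\omega_{i-1}$ and off $\omega_i$, and so it is parallel to $\partial T_i$.

The circle $J$ is a commutator in the free group $\pi_1(R_i)$, so it is not a proper power. Hence each annulus of $S\cap R_i$ is parallel to the annulus in $\partial R_i$ between its boundary circles. By minimality, that annulus contains $R_i\cap\partial X$. Thus $S$ is parallel to $\partial X$, and (1) follows from Thurston's theorem.

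In $X(J)$ each region becomes a Seifert fiber space as in (2), with regular fiber $\omega_i$. The fibers of adjacent pieces do not match, which proves (2).

By \eqref{pass}, the union of $R_{i-1},R_i,R_{i+1}$ has fundamental group
\[
\langle c_{i-1},c_i,c_{i+1}\mid c_{i+1}^{p_{i+1}}=c_{i-1}^{p_{i-1}}c_i^{\pm1}\rangle,
\]
which is free. The group of a smaller union is a subgroup of such a group. These unions are irreducible, so they are handlebodies.
\end{proof}

If $\mu$ is a slope on $\partial X$ with $\Delta(\mu,J)=1$, then the core of the filling $X(\mu)$ is a hyperbolic knot $K$. The $T_i$ are Seifert tori for $K$, so $n(K)\geq N$.

\subsection{Hyperbolic knots with $|\mT|=6$ in a lens space}

For $N=6$ the bundle is $T\times\mS^1$. Let $\mu$ be the slope $\{\mathrm{pt}\}\times\mS^1$, and for $|p|,|r|\geq2$ set
\[
M(p,r)=X(2,2,p,-2,-2,r)(\mu).
\]

\begin{prop}\label{group}
$\pi_1(M(p,r))\cong\langle d,e\mid d^3=e^3=(de^{-1})^{p+r}\rangle$.
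\end{prop}

\begin{proof}
The point $*$ can be joined to $\partial T$ without crossing $a\cup b$, so the filling along $\mu$ kills the loop $\{*\}\times\mS^1$. By \eqref{pass} and van Kampen's theorem, the group has generators $c_1,\dots,c_6$ and relations
\[
c_{i+1}^{p_{i+1}}=c_{i-1}^{p_{i-1}}\,c_i^{(-1)^{i+1}}\qquad(i\in\mZ/6).
\]
Write $(c_1,\dots,c_6)=(x,y,s,v^{-1},u^{-1},t)$. The six relations become
\begin{gather}
s^p=x^2y^{-1}=u^2v^{-1},\qquad t^r=y^2x^{-1}=v^2u^{-1},\label{rel1}\\
s=y^{-2}v^2,\qquad t=x^{-2}u^2.\label{rel2}
\end{gather}
In the presence of \eqref{rel1}, the relations \eqref{rel2} are equivalent to $s=x^{-1}u$ and $t=y^{-1}v$.

Introduce new generators $d=xy^{-1}$ and $e=uv^{-1}$. Then \eqref{rel1} reads
\[
x=s^pd^{-1},\qquad u=s^pe^{-1},\qquad y=t^rd,\qquad v=t^re,
\]
and \eqref{rel2} reads $s=de^{-1}$, $t=d^{-1}e$. We use these equations to eliminate $x,y,u,v,s,t$. Only the two relations defining $d$ and $e$ remain.

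Since $t=d^{-1}s^{-1}d=e^{-1}s^{-1}e$, we have
\[
xy^{-1}=s^pd^{-3}s^rd,\qquad uv^{-1}=s^pe^{-3}s^re.
\]
So the two remaining relations are $d^3=s^{p+r}$ and $e^3=s^{p+r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} part (2)]
Take $p\geq3$ and $r=1-p$. The relation $d^3=de^{-1}$ gives $e=d^{-2}$, and then $d^3=e^3$ becomes $d^9=1$. By (D1), $M(p,1-p)$ is a lens space with fundamental group $\mZ/9$.

By Lemma~\ref{hyp}(1), the core $K$ of the $\mu$-filling is hyperbolic and $n(K)\geq6$. By part (1) of the theorem, $n(K)=6$. The slope $J$ is the only null-homologous slope of $X_K$, so Lemma~\ref{hyp}(2) shows that different values of $p$ give nonhomeomorphic exteriors. There are only finitely many lens spaces with group $\mZ/9$, so one of them contains infinitely many of these knots.
\end{proof}

\subsection{Hyperbolic knots with $|\mT|=7$ in non-Haken manifolds}

We first find all closed incompressible surfaces in $E=E_7$. The next two lemmas are a version of the tubing argument in \cite[\S2]{agol03}, with a direct proof for this case.

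Take each $N(C_i)$ to be the product of an annulus in $T$ with a short interval around $i$. A \emph{level surface} is the intersection of $E$ with a generic fiber. It is either a once-punctured torus or, at a level close to some $i$, a pair of pants.

Cutting $E$ along the pants at the levels $1,\dots,7$ gives seven copies of $W=T\times I$. In each copy, the part of $\partial W$ that comes from $\partial E$ consists of the three annuli
\[
A_0=N(a)\times\{0\},\qquad A_1=N(b)\times\{1\},\qquad A=\partial T\times I.
\]
Let $P_0\subset T\times\{0\}$ and $P_1\subset T\times\{1\}$ be the complementary pairs of pants.

\begin{lem}\label{block}
Let $F\subset W$ be a connected incompressible surface whose boundary is a nonempty union of cores of $A_0,A_1,A$. Then $F$ is an annulus parallel into one of these annuli, a pair of pants parallel to $P_0$ or $P_1$, or a surface isotopic to $T\times\{1/2\}$.
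\end{lem}

\begin{proof}
If $\partial F\subset A$, this follows from \cite[Proposition 3.1]{waldhausen}. By symmetry we may therefore assume that $\partial F$ meets $A_1$, and that $F$ is not an annulus of the kind described.

Let $\delta\subset T$ be an embedded arc that misses $N(a)$ and crosses $N(b)$ once, and put $D=\delta\times I$. Then $\partial D$ crosses $A_1$ in one arc $v$ and crosses $A$ in two arcs $v',v''$. We may assume that each circle of $\partial F$ meets each of these arcs at most once, and that $F\cap D$ consists of arcs.

Suppose that an arc of $F\cap D$ has both ends on the same one of $v,v',v''$. An outermost such arc gives a boundary compression between two adjacent circles of $\partial F$. Surgering the annulus between these circles along the compression yields a disk with boundary on $F$. Incompressibility then makes $F$ an annulus of the excluded kind. So there is no such arc.

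The arcs $v'$ and $v''$ contain equally many points of $\partial F$. Hence equally many arcs run from $v$ to $v'$ as from $v$ to $v''$, and there is at least one of each kind. The two outermost ones are parallel in $D$ to the two arcs of $\partial D\cap P_1$, which cut $P_1$ into a disk.

Extend $P_1$ across the adjacent annuli to the three nearest circles of $\partial F$, and surger it along these two parallelisms. The result is a disk with boundary on $F$ and interior disjoint from $F$. Its boundary bounds a disk in $F$, and the two disks bound a ball. So $F$ is parallel to $P_1$.
\end{proof}

\begin{lem}\label{closed}
Let $S\subset E$ be a closed connected incompressible surface that is not boundary parallel. Then $S$ is isotopic to the union of two level once-punctured tori and an annulus parallel into the boundary of the bundle.
\end{lem}

\begin{proof}
Isotope $S$ so that it meets the seven pants in essential circles. These circles are boundary parallel in the pants. So there is a collar $\cC$ of $\partial E$ that contains all of them and meets $S$ in thin annuli around them. Identify the closure of $E\setminus\cC$ with $E$.

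The part of $S$ outside $\cC$ is incompressible and misses the seven pants, so Lemma~\ref{block} applies to its components. Push the annular components into $\cC$. Some component remains, because $S$ is not boundary parallel. After an isotopy, $S$ consists of level surfaces together with annuli in $\cC$, which we call \emph{tubes}. Each tube is parallel into the frontier of $\cC$. Among all positions of this form, choose one with the fewest tubes.

Suppose that $S$ contains level pants near $C_i$. An innermost tube at $\partial N(C_i)$ joins two adjacent boundary circles of these pants. There are two possibilities.

First, the tube may join the highest pants to itself over $C_i$, or the lowest pants to itself under $C_i$. The pants and the tube then form a surface isotopic to a level once-punctured torus. This reduces the number of tubes, a contradiction.

Second, the tube may join corresponding boundary circles of two consecutive pants. Take an essential arc in the first pants with both ends on that circle. Its trace across the product region between the two pants gives a disk with boundary on $S$. The boundary of this disk is essential in the four-holed sphere formed by the two pants and the tube. The boundary circles of that four-holed sphere are essential in $E$, and so in $S$. Thus the disk compresses $S$, again a contradiction.

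Hence all level pieces of $S$ are once-punctured tori. Each has one boundary circle and $S$ is connected, so there are exactly two of them and one tube.
\end{proof}

\begin{lem}\label{generic}
Let $Y$ be an irreducible 3-manifold whose boundary consists of incompressible tori, and fix one of these tori. For all but finitely many slopes $s$ on it, if $Y(s)$ is irreducible then every closed incompressible surface in $Y(s)$ can be isotoped into $Y$.
\end{lem}

\begin{proof}
Glue the exterior of a nontrivial knot to each of the other boundary tori of $Y$. This gives an irreducible manifold $Y'$ with a single boundary torus, and $\pi_1(Y)$ injects into $\pi_1(Y')$.

Isotope a closed connected incompressible surface in $Y(s)$ so that it meets the filling solid torus in the least number of meridian disks. If this number is positive, the remaining surface is incompressible in $Y$ and so in $Y'$. It has positive genus and its boundary lies on a torus, so it is also boundary incompressible. By (D4), this happens for only finitely many $s$.
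\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} part (3)]
Fill the tori $\partial N(C_1),\dots,\partial N(C_7)$ of $E$ one at a time, with $|p_i|\geq2$. At every stage the manifold is a union of irreducible pieces along the incompressible surfaces $T_i$. So it is irreducible, and its boundary tori are incompressible. We choose each $p_i$ outside the finite set excluded by Lemma~\ref{generic} at that stage.

The resulting manifold $X=X(p_1,\dots,p_7)$ is hyperbolic by Lemma~\ref{hyp}. There are infinitely many slopes $\mu$ on $\partial X$ with $\Delta(\mu,J)=1$. For all but finitely many of them, $M=X(\mu)$ is hyperbolic and satisfies the conclusion of Lemma~\ref{generic}. The lengths of the core geodesics tend to zero, so these fillings include infinitely many distinct manifolds. We show that each of them is non-Haken.

Let $S\subset M$ be a closed connected incompressible surface. By our choice of slopes, $S$ can be isotoped into $E$. It is incompressible there, and it is not boundary parallel since the tori of $\partial E$ compress in $M$. So $S$ has the form given in Lemma~\ref{closed}.

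One side of $S$ in $M$ is then homeomorphic to a union of $m$ consecutive regions, for some $0\leq m\leq7$; here a union of no regions means $T\times I$. The other side is the union of the remaining $7-m$ regions with the solid torus $N(K)$. This solid torus is attached along an annulus whose core $J$ is a longitude of it, so attaching it does not change the homeomorphism type.

One of $m$ and $7-m$ is at most $3$. By Lemma~\ref{hyp}(3), $S$ bounds a handlebody on the corresponding side, which contradicts its incompressibility.

Thus $M$ is non-Haken. The core $K$ of the last filling is a hyperbolic knot with $n(K)\geq7$, and $n(K)=7$ by Tsutsumi's bound \cite{tsutsumi}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agol00} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000), 431--449.

\bibitem{agol03} I. Agol, \emph{Small 3-manifolds of large genus}, Geom. Dedicata \textbf{102} (2003), 53--64.

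\bibitem{aranda} R. Aranda, E. Ram\'irez-Losada and J. Rodr\'iguez-Viorato, \emph{A bound on the number of twice-punctured tori in a knot exterior}, arXiv:2304.09312.

\bibitem{afw} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, European Mathematical Society, 2015.

\bibitem{bgzchar} S. Boyer, C. McA. Gordon and X. Zhang, \emph{Characteristic submanifold theory and toroidal Dehn filling}, Adv. Math. \textbf{230} (2012), 1673--1737.

\bibitem{bgz} S. Boyer, C. McA. Gordon and X. Zhang, \emph{Dehn fillings of knot manifolds containing essential once-punctured tori}, Trans. Amer. Math. Soc. \textbf{366} (2014), 341--393; arXiv:1109.5151.

\bibitem{eudave} M. Eudave-Mu\~noz and M. Teragaito, \emph{Hyperbolic knots with a large toroidal surgery}, arXiv:2310.10087.

\bibitem{hatcher} A. E. Hatcher, \emph{On the boundary curves of incompressible surfaces}, Pacific J. Math. \textbf{99} (1982), 373--377.

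\bibitem{hempel} J. Hempel, \emph{3-manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{kakimizu} O. Kakimizu, \emph{Finding disjoint incompressible spanning surfaces for a link}, Hiroshima Math. J. \textbf{22} (1992), 225--236.

\bibitem{lackenby} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. \textbf{140} (2000), 243--282.

\bibitem{thurston} W. P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 357--381.

\bibitem{tsutsumi} Y. Tsutsumi, \emph{Universal bounds for genus one Seifert surfaces for hyperbolic knots and surgeries with non-trivial JSJT-decompositions}, Interdiscip. Inform. Sci. \textbf{9} (2003), 53--60.

\bibitem{valdez19} L. G. Valdez-S\'anchez, \emph{Seifert surfaces for genus one hyperbolic knots in the 3-sphere}, Algebr. Geom. Topol. \textbf{19} (2019), 2151--2231.

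\bibitem{valdez25} L. G. Valdez-S\'anchez, \emph{The Kakimizu complex for genus one hyperbolic knots in the 3-sphere}, Algebr. Geom. Topol. \textbf{25} (2025), 1667--1730.

\bibitem{waldhausen} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
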